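# Instance-Optimal Algorithms for the Improving Multi-Armed Bandits Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

In the improving multi-armed bandits problem, each of $k$ arms pays more the more it is pulled. Known competitive ratios are worst-case over a class of instances, and stronger guarantees have been sought by tuning algorithms on historical data. We determine how much knowledge of the reward curves can be worth. Our benchmark is the best algorithm that is told all $k$ curves, in unknown order, and must tolerate an adversary who can only improve them.

Under diminishing returns, we give a formula for this benchmark on every instance, and we show that an algorithm that is told nothing attains it up to a universal constant. If the benchmark algorithm also knows the histogram of final rewards up to a constant factor, the price of knowing nothing is $\Theta(\log k)$. Without diminishing returns, the two prices are $\Theta(\log k)$ and $\Theta(\log^2 k)$. With no adversary, the price is $\Theta(\sqrt k)$ under diminishing returns and $\Theta(k)$ otherwise. One parameter-free algorithm attains all six bounds. Under Gaussian noise, we match the first benchmark up to $O(\log^3 k)$.

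## 1 Introduction

A researcher choosing among projects, or a system choosing among training runs, must decide how long to stay with an option whose payoff is still growing. The *improving multi-armed bandits* problem [HKR16, PNGK23] models this decision. Under diminishing returns, the best randomized competitive ratio is $\Theta(\sqrt k)$ [BR25, Li26]. It improves to $\Theta(k^{\beta/(1+\beta)})$ when the curves lie above a power law with exponent $\beta$ [BGRS26, Li26].

These bounds describe the hardest instance in a class. They say little about an instance with many good arms, with arms of different shapes, or with few serious competitors. Ravichandran's thesis [Rav26] therefore studies learning an algorithm from past instances, within a parameterized family. It also asks for guarantees that cover arm-dependent and piecewise shapes, curves without diminishing returns, and stochastic rewards. One question lies behind these directions:

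> How much better can we do on a given instance if we know what it looks like?

Taken literally, the question has an uninformative answer. An algorithm that knows the curves exactly can recognize the best arm from the trailing digits of its first reward. The standard way to exclude such overfitting is the *semi-random* model [BS95, FK01], in which a guarantee must survive changes that ought to help. Here, a helpful change is one that makes an arm better. We answer the question in this model, comparing against all algorithms and on every instance.

### 1.1 Our Contributions

1. **A formula for every instance.** Let $F_i$ be the final reward of arm $i$, and let $\sigma_i(v)$ be the number of pulls it needs to exceed $v$. Under diminishing returns and with horizon $T$, the best semi-random guarantee of an algorithm tailored to the instance is, up to constants,
$$\inf_{v\ge0}\Big\{v+\frac Tk\sum_{i:F_i>v}\frac{F_i}{\sigma_i(v)}\Big\}.$$
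An algorithm with no information attains this. So in this model, no amount of data about the curves can gain more than a constant factor.

2. **The price of knowing nothing.** We also study a stronger benchmark, in which the adversary must roughly preserve the histogram of final rewards. Competing with it needs a new algorithm, the *banded race*. We determine the optimal loss against each benchmark:

| What the tailored algorithm knows, up to relabeling | Diminishing returns | Any nondecreasing curves |
|---|---|---|
| a floor for each curve | $\Theta(1)$ | $\Theta(\log k)$ |
| floors and the histogram of final rewards | $\Theta(\log k)$ | $\Theta(\log^2k)$ |
| the exact curves | $\Theta(\sqrt k)$ | $\Theta(k)$ |

3. **Stochastic rewards.** With Gaussian noise of unknown variance and arbitrary nondecreasing means, we compete with the first benchmark up to a factor $O(\log^3k)$.

### 1.2 Related Work

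The closest work is by Li [Li26], who removed the need to know the scale, the exponent $\beta$, and the horizon from the bounds of [BR25, BGRS26]. Li's *random-marginal probe* pulls the arm with the largest last increment divided by a random weight. We use this priority rule, and Lemma 4.1 is a version of Li's estimate of the work spent on other arms. Our one-band race is a minor variant of Li's algorithm, and our procedure *Probe* is Li's probe-and-commit with a random width.

Li's guarantees are minimax over power-law classes and draw on the optimal arm alone. Ours add up the contributions of all arms and are matched by a lower bound on each instance. The bands are new, and they improve on the one-band rule by a polynomial factor (Example 4.5).

Hiding a good arm among truncated copies of itself is the idea behind the lower bound of [BR25]. We do this for all good arms of an arbitrary instance at once. Swapping two arms is a familiar device in bandit lower bounds [SJR17]. Instance optimality was introduced in [FLN03], and versions up to relabeling appear in [ABC17, GKN20]. The literature on rising bandits [MTPR22, MMT+24] bounds regret and identification error on benign instances, while we study multiplicative guarantees on all instances.

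The top right entry of the table is an analogue of the logarithmic overhead of universal restart strategies [LSZ93], and its proof follows their ideas. Our procedure *Knockout* is a tournament version of successive halving [JT16] and Hyperband [LJD+18]. Hyperband pays one logarithm for its brackets and another for the rounds within a bracket. The middle row shows that, against our benchmark, both are necessary in general and diminishing returns removes exactly one.

## 2 Formal Preliminaries

Throughout, $k\ge4$ and $T\ge4k$, and all hidden constants are universal. An *instance* $I$ consists of nondecreasing curves $f_1,\dots,f_k:\{0,\dots,T\}\to[0,\infty)$ with $f_a(0)=0$. Formulas for curves refer to $t\ge1$. The $t$-th pull of arm $a$ returns $f_a(t)$, and an arm's *current value* is its latest reward. We write
$$F_a=f_a(T),\qquad \Delta_a(t)=f_a(t)-f_a(t-1),\qquad n_I(y)=|\{a:F_a>y\}|.$$
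The instance is *concave*, or has diminishing returns, if every $\Delta_a$ is nonincreasing. In that case $f_a(t)\ge F_at/T$. We ignore the all-zero instance.

**Objectives.** A randomized algorithm $A$ makes at most $T$ pulls and names an arm $\hat\imath$. Its value is $\mathrm{Val}(A,I)=\mathbb E[F_{\hat\imath}]$.

This objective also captures cumulative reward. Let $\mathrm{Avg}$ be the expected cumulative reward divided by $T$. Naming the arm played at a uniformly random step gives $\mathrm{Val}\ge\mathrm{Avg}$. Conversely, on a concave instance, naming an arm within $T/2$ pulls and then playing it gives $\mathrm{Avg}\ge\mathrm{Val}/8$.

In impossibility proofs we use the *extended run*, in which the named arm is pulled further until it has $T$ pulls. An extended run has at most $2T$ pulls.

**Definition 2.1 (Benchmarks).** For an instance $I$, define three sets of instances.

- $\mathcal N_{\rm floor}(I)$ contains every $J$ whose curves, after some relabeling, are pointwise at least those of $I$.
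- $\mathcal N_{\rm hist}(I)$ contains every $J\in\mathcal N_{\rm floor}(I)$ with $n_J(3y)\le3n_I(y)$ for all $y\ge0$.
- $\mathcal N_{\rm exact}(I)$ contains the relabelings of $I$.

In the concave setting, these sets contain only concave instances. For each of the three, the *benchmark* and the *price* are
$$V_\bullet(I)=\sup_B\ \inf_{J\in\mathcal N_\bullet(I)}\mathrm{Val}(B,J),\qquad \rho_\bullet=\inf_A\ \sup_I\ \frac{V_\bullet(I)}{\mathrm{Val}(A,I)}.$$

We call $B$ a *tailored* algorithm, since it may depend on $I$ in any way. Any guarantee that follows from lower bounds on the curves is at most $V_{\rm floor}$, however the algorithm was tuned. This includes the competitive guarantees of [BR25, BGRS26, Li26].

For $0\le y<F_i$, let $\sigma_i(y)=\min\{t:f_i(t)>y\}$. For $F_i>v$, let $C_i(v)=\sum_{a=1}^k\sigma_i(\min\{2F_a,v\})$. Define
$$\Phi(v)=T\sum_{i:F_i>v}\frac{F_i}{k\,\sigma_i(v)},\qquad \Psi(v)=T\sum_{i:F_i>v}\frac{F_i}{C_i(v)},$$
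$$W(I)=\inf_{v\ge0}\{v+\Phi(v)\},\qquad U(I)=\inf_{v\ge0}\{v+\Psi(v)\}.$$
Informally, if the other arms may climb to $v$, then singling out arm $i$ costs $k\sigma_i(v)$ pulls. If they stop near their own final values, it costs $C_i(v)$.

**Fact 2.2.** Both $\Phi$ and $\Psi$ are nonincreasing, and $\Psi(v)\ge\Phi(v)\ge\frac1k\sum_{i:F_i>v}F_i$. We have $\Phi(W/2)\ge W/2$, $\Psi(U/2)\ge U/2$, and $W\ge\min\{v,\Phi(v)\}$ for every $v$. If $J\in\mathcal N_{\rm floor}(I)$, then $W(J)\ge W(I)$.

Each of these is immediate from the definitions. Our main results are the following.

**Theorem 2.3 (Instance optimality).** Every concave instance satisfies
$$2^{-13}\,W(I)\le V_{\rm floor}(I)\le16\,W(I).$$
One algorithm, which knows only $k$ and $T$, has value at least $2^{-13}W(I)$ on every concave instance.

**Theorem 2.4 (The price of knowing nothing).** For all $T\ge4k$, the prices $\rho_{\rm floor},\rho_{\rm hist},\rho_{\rm exact}$ are as in the table of Section 1.1. A single algorithm attains all six. The concave column also holds for cumulative reward.

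## 3 Lower Bound

We first limit what a tailored algorithm can do. Each good arm receives a team of decoys that follow its curve for a while and then stall. We choose the team sizes so that searching any team is equally unprofitable.

Order the arms so that $F_1\ge\dots\ge F_k$, and let $\mu=F_{\lfloor k/2\rfloor+1}$.

**Lemma 3.1 (Camouflage).** Let $v\ge\mu$ and $v\ge c_1\ge\dots\ge c_k\ge0$. Let $G=\{i:F_i>v\}$, and let $D_i=\sum_a\sigma_i(c_a)$ for $i\in G$. There is an instance $J\in\mathcal N_{\rm floor}(I)$, concave if $I$ is, such that on a uniformly random relabeling of $J$ every algorithm has value at most
$$2v+12\,T\sum_{i\in G}\frac{F_i}{D_i}.$$
If $c_a\le2F_a$ for all $a$, then $J\in\mathcal N_{\rm hist}(I)$.

*Proof.* If $G$ is empty, take $J=I$. Otherwise let
$$S=\sum_{i\in G}\frac{F_i}{D_i},\qquad \alpha_i=\frac{F_i}{D_iS},\qquad d_i=\Big\lceil \frac2{\alpha_i}\Big\rceil\le\frac3{\alpha_i}.$$

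**Construction.** Raise each arm $i\in G$ to $\mu+f_i(t)$. For every multiple $a\le k$ of $d_i$, give arm $i$ a decoy with curve $\mu+\min\{f_i(t),c_a\}$. There are at most $\sum_ik/d_i\le k/2$ decoys. The last $\lceil k/2\rceil$ arms lie outside $G$ and never exceed $\mu$, so each decoy can replace one of them and dominate it. All other arms are unchanged. These operations preserve concavity.

**Histogram.** Suppose $c_a\le2F_a$ for all $a$. If $y<\mu$, then $3n_I(y)\ge k$ and there is nothing to check.

Let $y\ge\mu$. A non-decoy that ends above $3y$ ended above $y$ in $I$. A decoy with cap $c_a$ ends above $3y$ only if $F_a>y$, that is, only if $a\le n_I(y)$. There are at most $\sum_in_I(y)/d_i\le n_I(y)/2$ such decoys. Hence $n_J(3y)\le\frac32n_I(y)$.

**Value.** Let $P_i$ be the probability that the algorithm names arm $i\in G$. Its value is at most $2v+\sum_{i\in G}P_iF_i$.

Consider the extended run. Fix a decoy of arm $i$ with cap $c$, and let $t=\sigma_i(c)$. The decoy and arm $i$ return the same rewards on their first $t-1$ pulls. Let $\mathcal E$ be the event that the decoy is the first of the two to be selected for a $t$-th time, and let $\mathcal E'$ be the same event for arm $i$.

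Exchanging the labels of the two arms preserves the distribution of the labeling, and it changes no observation before that selection. So $\Pr[\mathcal E]=\Pr[\mathcal E']$. If arm $i$ is named, one of the two events occurs. Hence the decoy receives at least $P_i\sigma_i(c)/2$ pulls in expectation. Arm $i$ itself receives at least $P_iT\ge P_i\sigma_i(v)$.

The caps are nonincreasing, so splitting the indices into blocks of length $d_i$ gives
$$D_i\le d_i\Big(\sigma_i(v)+\sum_{j\ge1:\,jd_i\le k}\sigma_i(c_{jd_i})\Big).$$
Adding the pulls over the disjoint teams, we get
$$2T\ge\frac12\sum_{i\in G}\frac{P_iD_i}{d_i}\ge\frac16\sum_{i\in G}P_iD_i\alpha_i=\frac1{6S}\sum_{i\in G}P_iF_i .$$
Thus $\sum_iP_iF_i\le12TS$. ∎

**Theorem 3.2.** With or without diminishing returns, every instance has $V_{\rm floor}\le16W$ and $V_{\rm hist}\le16U$.

*Proof.* For $v\ge\mu$, Lemma 3.1 with $c_a=v$ gives $V_{\rm floor}\le2v+12\Phi(v)$. For $v<\mu$, Fact 2.2 gives $\Phi(v)\ge\mu/2$, so
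$$V_{\rm floor}\le2\mu+12\Phi(\mu)\le16\Phi(v).$$
In both cases $V_{\rm floor}\le16(v+\Phi(v))$. The bound on $V_{\rm hist}$ follows in the same way, with $c_a=\min\{2F_a,v\}$ and $\Psi$ in place of $\Phi$. ∎

## 4 Upper Bound

In this section all instances are concave.

**Main ideas.** Arms compete for pulls according to their last increment divided by a random weight. A good arm with a small weight climbs past the others, and the algorithm then names it. To avoid wasting time on arms that are far behind, we split the range of values into *bands* and process the bands from the bottom up. Each round ends at a random time. This makes it unlikely that any one good arm changes how far the other arms get.

> **Algorithm 1: Banded race**
>
> 1. Pull every arm $s=\lfloor T/(4k)\rfloor$ times, and let $m=\max_af_a(s)$. If $m=0$, name any arm.
> 2. Choose boundaries $y_0<\dots<y_L$ in one of two ways.
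>    - *One band:* $L=1$, $y_0=0$, $y_1=\infty$.
>    - *Geometric bands:* $L=\lceil\log_{4/3}(64k^2)\rceil$ and $y_\ell=(4/3)^\ell m/(8k)$.
> 3. Draw independent weights $u_a$, uniform on $(0,1]$. Let $\theta=\min\{1,32L/T\}$.
> 4. **Search.** For rounds $\ell=1,\dots,L$, repeat the following while some current value lies in $(y_{\ell-1},y_\ell]$.
>    - Among the arms with such a value, select the one maximizing $\Delta_a(t_a)/u_a$, where $t_a$ is its number of pulls. Break ties by index.
>    - With probability $\theta$, end the round. Otherwise pull the selected arm.
>
>    Interrupt the search if it is about to make more than $T/4$ pulls.
> 5. Name an arm with the largest current value, and play it for the remaining time.

The algorithm names its arm within $T/2$ pulls. Since $s\ge T/(8k)$, concavity gives
$$F_a\le8k\,f_a(s)\le y_L\quad\text{for every arm }a.\tag{1}$$

An arm whose value is at most $y_\ell$ at the end of round $\ell$ is never selected again. So each pair $(a,t_a)$ is selected at most once. We may therefore fix in advance independent coins $\xi_{a,t}$, each saying *stop* with probability $\theta$. We also extend the curves as constants beyond $T$, so that the uninterrupted search is well defined.

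Fix an arm $i$ and numbers $b_a\ge0$ with $\frac32b_a<F_i$. Call a pair $(a,t)$ with $a\ne i$ *blocking* if
$$0<f_a(t)\le b_a\qquad\text{and}\qquad\frac{\Delta_a(t)}{u_a}\ge\frac{b_a}{2u_i\,\sigma_i(\frac32b_a)}.$$

**Lemma 4.1.** (a) If $t\ge1$ and $f_i(t)\le b_a$, then $\Delta_i(t)\ge b_a/(2\sigma_i(\frac32b_a))$.

(b) Given $u_i$, the expected number of blocking pairs is at most $2u_i\sum_a\sigma_i(\frac32b_a)$.

*Proof.* Let $\sigma=\sigma_i(\frac32b_a)$. For (a), we have $t<\sigma$, so concavity gives $b_a/2<f_i(\sigma)-f_i(t)\le\sigma\Delta_i(t)$.

For (b), a pair with $0<f_a(t)\le b_a$ is blocking with probability at most $2u_i\sigma\Delta_a(t)/b_a$. The increments $\Delta_a(t)$ of these pairs sum to at most $b_a$. ∎

**Lemma 4.2.** Let $K=512L$ and $v>0$. With one band, let $b_a=v$. With geometric bands, assume $v\ge m$ and let $b_a=\min\{v,\frac43F_a\}$. For $F_i>Kv$, let $D_i=\sum_a\sigma_i(\frac32b_a)$. Then Algorithm 1 has value at least
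$$\min\Big\{\frac v8,\ \frac{3T}{8K}\sum_{i:F_i>Kv}\frac{F_i}{D_i}\Big\}.$$

*Proof.* Let $Z$ be the largest current value at the end of the search. Since $F_{\hat\imath}\ge Z$, we may assume $\Pr[Z>v]<1/8$.

Fix an arm $i$ with $F_i>Kv$, and let $p_i=T/(KD_i)$. By (1), arm $i$ starts the search above $y_0$, and $y_0<v<y_L$.

Define the *reference search* to be the uninterrupted search with the same weights and coins, in which arm $i$ is never eligible. Within a round, the order in which the other arms are selected does not depend on arm $i$. So they receive the same pulls in the uninterrupted search as in the reference search, until a coin of arm $i$ ends a round.

Condition on any value $u_i\le p_i$. We bound four bad events.

- **$B_1$: the search is interrupted.** Given the weights, each round makes at most $(1-\theta)/\theta\le T/(32L)$ pulls in expectation. By Markov's inequality, $B_1$ has probability at most $1/8$.

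- **$B_2$: some coin $\xi_{i,t}$ with $t\ge1$ and $f_i(t)\le v$ says stop.** There are at most $Tv/F_i<T/K$ such coins, so $B_2$ has probability at most $1/16$.

- **$B_3$: some arm $a\ne i$ ends the reference search above $v$.** This event is independent of $u_i$, so we may bound it without conditioning. Suppose $B_3$ occurs and $B_2$ does not. In the uninterrupted search, either arm $i$ exceeds $v$, or the other arms are pulled exactly as in the reference search. Either way, some arm exceeds $v$. The bounds on $B_1$ and $B_2$ hold for every $u_i$, so
$$\Pr[B_3]\le\Pr[B_1]+\Pr[B_2]+\Pr[Z>v]\le5/16.$$

- **$B_4$: the coin of some blocking pair says stop.** The coins are independent of the weights. By Lemma 4.1(b), $B_4$ has probability at most $2\theta u_iD_i\le1/8$.

With conditional probability at least $3/8$, none of these events occurs. We show that arm $i$ is then the only arm above $v$.

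*No other arm exceeds $v$.* Let $\ell^*$ be the first round with $y_{\ell^*}\ge v$. In earlier rounds, arm $i$ is selected only at values below $v$, so none of its coins ends a round. Hence, through round $\ell^*$, the pulls of the other arms form a prefix of their pulls in the reference search. Since $B_3$ fails, these arms end round $\ell^*$ at or below $v\le y_{\ell^*}$. They are never selected again.

*Arm $i$ exceeds $v$.* Suppose instead that it ends the search at a value at most $v$, lying in $(y_{\ell-1},y_\ell]$. It already had this value at the end of round $\ell$, so that round was ended by a coin $\xi_{a,t}$. Since $B_2$ fails, $a\ne i$.

At that moment both arms lie in band $\ell$, and both are at or below $v$. With geometric bands we also have $y_\ell=\frac43y_{\ell-1}<\frac43F_a$. So in either mode, both current values are at most $b_a$. Arm $a$ was selected over arm $i$, so Lemma 4.1(a) shows that $(a,t)$ is blocking. This contradicts the failure of $B_4$.

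If $p_i\ge1$, we would now have $\Pr[Z>v]\ge3/8$, contrary to our assumption. So $p_i<1$, and arm $i$ is named with probability at least $3p_i/8$. Summing $\frac38p_iF_i$ over $i$ proves the lemma. ∎

**Theorem 4.3.** On every concave instance, Algorithm 1 has value at least $2^{-13}W$ with one band, and at least $2^{-13}U/L$ with geometric bands.

*Proof.* With one band, take $v=W/(2K)$. Then $D_i\le k\sigma_i(Kv)$, so the second term in Lemma 4.2 is at least $\frac3{8K}\Phi(W/2)\ge\frac{3W}{16K}$. The first term is $W/(16K)=2^{-13}W$.

With geometric bands, take $v=U/(2K)$. If $v<m$, the value is at least $m>v$. Otherwise $D_i=C_i(\frac32v)\le C_i(Kv)$, and the same calculation gives $U/(16K)$. ∎

*Proof of Theorem 2.3.* Theorem 3.2 gives the upper bound. By Theorem 4.3 and Fact 2.2, the one-band race has value at least $2^{-13}W(I)$ on every $J\in\mathcal N_{\rm floor}(I)$, including $I$ itself. ∎

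The formula for $W$ applies directly to arm-dependent and piecewise shapes. The earlier power-law rates are the case $n=1$ of the next statement.

**Corollary 4.4.** If $n<k$ arms satisfy $f_i(t)\ge F\cdot(t/T)^\beta$, then $W\ge\frac F2(n/k)^{\beta/(1+\beta)}$. In particular, $W\ge\max_iF_i/(2\sqrt k)$.

*Proof.* Let $x=(n/k)^{1/(1+\beta)}$ and $v=Fx^\beta$. Each of these arms has $\sigma_i(v)\le Tx+1\le2Tx$. So $\Phi(v)\ge nF/(2kx)=v/2$, and Fact 2.2 applies. ∎

**Example 4.5 (Bands are needed).** Let $k$ be large and $T\ge8k$. Take
$$f_1(t)=\frac4{\sqrt k}+\frac tT,\qquad f_2(t)=k^{-1/4},\qquad f_a(t)=\min\Big\{\frac tT,\frac1{\sqrt k}\Big\}\quad(a\ge3).$$
For $v<1$ we have $C_1(v)\le k+2T$, so $U\ge1/3$. Geometric bands therefore give value $\Omega(1/\log k)$.

With one band, arm 1 is searched only after every arm $a\ge3$ of smaller weight has used $\Theta(T/\sqrt k)$ pulls. This happens with probability $O(k^{-1/2})$. Otherwise arm 2 is named, so the value is $O(k^{-1/4})$.

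**Remark (Unknown horizon).** Run the race with horizons $T'=4k,8k,\dots$, answering repeated search pulls from memory. Some completed phase has $T'\ge T/4$. Concavity gives $f_i(T')\ge F_i/4$, so $\Phi_T(4v)\le16\Phi_{T'}(v)$, and likewise for $\Psi$. Hence the cumulative guarantees hold without knowing $T$, up to a constant.

## 5 Removing Assumptions

We now drop diminishing returns, and we also allow noise. Increments are no longer informative, so we guess how many arms to try.

Let $\Lambda=\lfloor\log_2k\rfloor+1$. Both procedures in this section choose a *width* $n$ uniformly from the $\Lambda$ powers of two that are at most $k$. They fill $n$ slots with arms drawn independently and uniformly. Slots that hold the same arm share its observations. At width 1, they name the arm drawn.

**Lemma 5.1.** Let $G$ be a set of arms with $F_i>v$, and let $x_i>0$ for $i\in G$. Suppose that whenever $i\in G$ and $2\le n\le kx_i$, width $n$ either has value at least $v/4$ or names $i$ with probability at least $n/(2k)$. Then the procedure has value at least
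$$\frac1{4\Lambda}\min\Big\{v,\ \sum_{i\in G}x_iF_i\Big\}.$$

*Proof.* We may assume that no width has value at least $v/4$. Let $n_i$ be the largest width that is at most $\max\{1,kx_i\}$. Then $n_i\ge\frac k2\min\{1,x_i\}$, so width $n_i$ names $i$ with probability at least $\frac14\min\{1,x_i\}$. The values of all the widths therefore sum to at least
$$\frac14\sum_{i\in G}\min\{1,x_i\}F_i\ge\frac14\min\Big\{v,\sum_{i\in G}x_iF_i\Big\}.\qquad∎$$

### 5.1 Competing With Floors, With or Without Noise

Suppose each observation is $f_a(t)$ plus independent $N(0,\nu^2)$ noise, where $\nu\ge0$. Let $V^\nu_{\rm floor}$ be the benchmark in this model. The tailored algorithm may know $\nu$.

For $F_i>v$, let $\tau_i(v)$ be the first $t$ such that
$$f_i(t)>v\qquad\text{and}\qquad t\,f_i(t)^2>\nu^2/\ln k,$$
or $T$ if there is none. Define $\Phi_\nu$ and $W_\nu$ as before, with $\tau_i$ in place of $\sigma_i$. For $\nu=0$ these are $\Phi$ and $W$. As before, $\Phi_\nu$ is nonincreasing, $\Phi_\nu(v)\ge\frac1k\sum_{i:F_i>v}F_i$, and $\Phi_\nu(W_\nu/2)\ge W_\nu/2$.

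> **Algorithm 2: Probe.** At width $n$, let $r=\lfloor T/(4n)\rfloor$. Pull the arm in each slot $2r$ times, and score it by the mean of its last $r$ observations. Name an arm with the highest score.

Probe does not use $\nu$, and it makes at most $T/2$ pulls.

**Theorem 5.2.** For arbitrary nondecreasing curves, $V^\nu_{\rm floor}=O(W_\nu)$. Probe has value $\Omega(W/\log k)$ if $\nu=0$, and $\Omega(W_\nu/\log^3k)$ if $\nu>0$.

*Proof.* **The algorithm.** Fix the noise of all pulls in advance. At width $n$, let $\eta=\nu\sqrt{6\ln k/r}$. With probability at least $1-2\Lambda/k^2\ge1/2$, every arm's score at every width is within the corresponding $\eta$ of its mean. Condition on such an outcome of the noise.

Call an arm *high* if its score exceeds $v+\eta$. A high arm has $F_a>v$. Let $\kappa=8$ if $\nu=0$, and $\kappa=768\ln^2k$ otherwise. For $F_i>2v$, write $\tau=\tau_i(2v)$ and let $x_i=T/(\kappa k\tau)$.

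Suppose $2\le n\le kx_i$. Then $\tau<T$ and $r\ge T/(8n)\ge\kappa\tau/8\ge\tau$. The definition of $\tau$ gives $f_i(\tau)>2v$ and $f_i(\tau)^2>\nu^2/(\tau\ln k)\ge16\eta^2$. Hence $f_i(\tau)>v+2\eta$, and arm $i$ is high.

If some slot is high with probability at least $1/4$, then width $n$ has value at least $v/4$. Otherwise, for each slot, the probability that it holds $i$ and no other slot is high is at least $3/(4k)$. These $n$ events are disjoint, and on each of them $i$ is named.

Lemma 5.1 now gives conditional value at least $\frac1{4\Lambda}\min\{v,\Phi_\nu(2v)/\kappa\}$. Take $v=W_\nu/4$.

**The benchmark.** For $\nu=0$ this is Theorem 3.2, so let $\nu>0$. Use the construction of Lemma 3.1 with all caps equal to $v\ge\mu$ and with $D_i=k\tau_i(v)$. Fix $i\in G$ and one of its decoys, and define $\mathcal E,\mathcal E'$ as in that proof, with $t=\tau_i(v)$.

On pulls before the $t$-th, the means of the two arms differ by $(f_i(\cdot)-v)_+$. The squares of these differences sum to at most $\nu^2/\ln k$. Indeed, the sum is zero if $f_i(t-1)\le v$, and otherwise it is at most $(t-1)f_i(t-1)^2\le\nu^2/\ln k$.

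Fix a labeling and the labeling obtained by exchanging the two arms. Stop when either arm is selected for a $t$-th time, or when the extended run ends. The likelihood ratio of the two stopped runs is $R=\exp(X-\langle X\rangle/2)$, where $X$ is a martingale with conditionally Gaussian increments and $\langle X\rangle\le2/\ln k$. For $p=\ln k>1$, it follows that $\mathbb E[R^p]\le\exp((p^2-p)/\ln k)$.

By Hölder's inequality, an event of probability $q$ under one labeling has probability at most
$$e\,q^{1-1/p}\le e^3(q+k^{-2})$$
under the other. Averaging over labelings gives $\Pr[\mathcal E']\le21(\Pr[\mathcal E]+k^{-2})$. Since $P_i\le\Pr[\mathcal E]+\Pr[\mathcal E']$, we obtain $\Pr[\mathcal E]\ge P_i'/22$, where $P_i'=(P_i-21k^{-2})_+$.

Counting pulls as in Lemma 3.1 gives $\sum_iP_i'F_i\le132\,\Phi_\nu(v)$. Also $21k^{-2}\sum_{i\in G}F_i\le6\Phi_\nu(v)$. So the value is at most $2v+138\,\Phi_\nu(v)$. The case $v<\mu$ is handled as in Theorem 3.2. ∎

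### 5.2 Competing With Floors and the Histogram

We return to noiseless rewards.

> **Algorithm 3: Knockout.** At width $n$, hold a single-elimination tournament on a fixed binary tree over the slots. In round $h=1,\dots,\log_2n$, bring each remaining slot to $t_h=\lceil2^hT/(4n\Lambda)\rceil$ pulls. In each match the larger value $f(t_h)$ advances, with ties going left. Name the champion.

The number of pulls is at most $\sum_h(2n/2^h)t_h\le T/2+2n\le T$. The champion's final value is at least every value compared in the tournament.

**Theorem 5.3.** For arbitrary nondecreasing curves, Knockout has value at least $U/(128\Lambda^2)$.

*Proof.* Fix an arm $i$ with $F_i>v$, let $x_i=T/(16\Lambda C_i(v))$, and let $2\le n\le kx_i$. Fix a slot $j$. Its potential opponent in round $h$ is the winner of a block of $2^{h-1}$ other slots, so it does not depend on the arm in slot $j$.

Let $\mathcal H$ be the event that, for some $h$, this opponent has $f(t_h)>v$. If $\Pr[\mathcal H]\ge1/4$, then width $n$ has value at least $v/4$. So assume $\Pr[\mathcal H]<1/4$, and place arm $i$ in slot $j$.

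Outside $\mathcal H$, arm $i$ can lose to arm $a$ in round $h$ only if $f_i(t_h)\le\min\{F_a,v\}$. This forces $t_h<\sigma_i(\min\{2F_a,v\})$. By a union bound over the slots in each opposing block, the probability that such an opponent exists is at most
$$\frac1k\sum_a\ \sum_{h:\ t_h<\sigma_i(\min\{2F_a,v\})}2^{h-1}\ \le\ \frac{4n\Lambda\,C_i(v)}{kT}\ \le\ \frac14 .$$
So slot $j$ holds $i$ and wins with probability at least $1/(2k)$. Summing over $j$ verifies the hypothesis of Lemma 5.1. The value is therefore at least $\frac1{4\Lambda}\min\{v,\Psi(v)/(16\Lambda)\}$. Take $v=U/2$. ∎

## 6 The Prices Are Tight

It remains to show that no algorithm pays a smaller price. Every price is at least 1, as an instance of identical arms shows. So we may assume $k$ is large.

**Lemma 6.1 (Planting).** Let $I_0$ have all final values at most $\eta$. Let $N_a$ be the number of pulls of arm $a$ in the extended run of $A$ on $I_0$. Independently of $A$, alter a random set of arms, so that each altered arm $a$ is unchanged before pull $\tau_a\le T$ and ends at or below $M$. The expected value of $A$ on the resulting instance is at most
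$$\eta+M\cdot\Pr[\text{some altered arm }a\text{ has }N_a\ge\tau_a].$$

*Proof.* Outside this event the two extended runs coincide. The named arm has $T$ pulls, so it is not an altered arm. ∎

**Theorem 6.2.** In the concave setting, $\rho_{\rm hist}=\Omega(\log k)$.

*Proof.* Let $Q=\lfloor\log_{16}k\rfloor\ge3$ and $M=4^Q$. For $j=1,\dots,Q$, let $n_j=16^Q/4^j$ and $s_j=T/n_j$. In $I_0$, group $j$ consists of $n_j$ arms with curve $2^j(1+\min\{t/s_j,1\})$, and the remaining arms are zero.

Choose $j$ uniformly. Obtain $I$ by replacing a uniformly random arm of group $j$ with
$$g(t)=\min\{2^j(1+t/s_j),\ M\}.$$
This curve agrees with its group for $t\le s_j$, and it reaches $M$ within $s_jM/2^j\le T/8$ pulls.

**Any fixed algorithm.** The probability in Lemma 6.1 is at most
$$\frac1Q\sum_j\ \sum_{a\in\text{group }j}\frac{N_a}{n_js_j}\le\frac2Q .$$
So on some such $I$, the value is at most $2^{Q+1}+2M/Q\le4M/Q$.

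**The tailored algorithm.** Give the arms independent uniform marks in $[0,1]$, and visit them in increasing order of mark. Leave an arm when its $t$-th reward is below $g(t)$. If an arm reaches $M$, name it and play it from then on.

Let $J\in\mathcal N_{\rm hist}(I)$, and write $F_a^J$ for its final values. A visit takes one pull if $F_a^J\le2^j$, and at most $1+s_j\min\{F^J_a,M\}/2^j$ pulls otherwise. Summing a geometric series gives $n_I(y)\le1+\frac{16}3\cdot16^Q/y^2$. Hence $n_J(y)\le3+144\cdot16^Q/y^2$. All the visits together would take at most
$$k+\frac{s_j}{2^j}\Big(2^jn_J(2^j)+\int_{2^j}^Mn_J(y)\,dy\Big)\le k+\frac{2^jT}{16^Q}\Big(3M+\frac{288\cdot16^Q}{2^j}\Big)\le290\,T$$
pulls.

Some arm of $J$ dominates $g$, and the algorithm never leaves it. With probability $1/2400$, its mark is at most $1/2400$. Given this, the earlier visits take at most $T/8$ pulls in expectation, and so at most $T/4$ pulls with probability at least $1/2$. In that case an arm of value at least $M$ is found by time $T/2$. Thus $V_{\rm hist}(I)\ge M/4800$, and the average reward is at least $M/9600$. ∎

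**Theorem 6.3.** For arbitrary nondecreasing curves, $\rho_{\rm floor}=\Omega(\log k)$ and $\rho_{\rm hist}=\Omega(\log^2k)$.

*Proof.* Let $Q=\lfloor\log_4k\rfloor\ge2$ and $M=4^Q$. Take $R=1$ for the first claim and $R=Q$ for the second. In $I_0$, group $j\le R$ consists of $n_j=4^Q/2^j$ arms with constant reward $2^j$, and the remaining arms are zero.

Choose $j\le R$ and $r\in\{0,\dots,Q-2\}$ uniformly. Obtain $I$ by letting $2^r$ uniformly random arms of group $j$ jump to $M$ at pull $\tau=\lceil2^rT/n_j\rceil$. Note that $\tau\le2^{r+1}T/n_j\le T/2$.

**Any fixed algorithm.** The probability in Lemma 6.1 is at most
$$\frac1{R(Q-1)}\sum_j\ \sum_{a\in\text{group }j}\ \sum_{r:\ 2^rT/n_j\le N_a}\frac{2^r}{n_j}\ \le\ \frac1{R(Q-1)}\sum_a\frac{2N_a}T\ \le\ \frac4{R(Q-1)}.$$
Since $\eta\le2^Q=M/2^Q$, the value on some such $I$ is $O(M/(RQ))$.

**The tailored algorithm.** Pull every arm once, and call an arm a *candidate* if its reward is at least $2^j$. In the first claim there are at most $k\le8n_1$ candidates. In the second there are at most $n_J(3\cdot2^{j-2})\le3n_I(2^{j-2})\le12n_j$. At least $2^r$ candidates reach $M$ by pull $\tau$.

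Draw $\lfloor T/(2\tau)\rfloor\ge n_j/2^{r+3}$ candidates independently, bring each to $\tau$ pulls, and name the best. This finds an arm of value at least $M$ with probability at least $1-e^{-1/96}$. So the benchmark is $\Omega(M)$. ∎

**Theorem 6.4.** We have $\rho_{\rm exact}=\Omega(\sqrt k)$ in the concave setting, and $\rho_{\rm exact}=\Omega(k)$ in general.

*Proof.* In the concave setting, give arm $a$ the curve $a/k^2+\min\{t/T,k^{-1/2}\}$. Replace a uniformly random arm $a$ by $a/k^2+t/T$. The probability in Lemma 6.1 is at most $2/\sqrt k$, so any fixed algorithm has expected value $O(k^{-1/2})$.

In general, give arm $a$ the constant curve $a/k^2$, and let a uniformly random arm jump to 1 at pull $T$. The probability is at most $2/k$, so the expected value is $O(1/k)$.

In both cases the first rewards are distinct. A tailored algorithm therefore recognizes the altered arm within $k$ pulls and has value at least 1. ∎

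*Proof of Theorem 2.4.* Choose uniformly among five procedures: the two races, Probe, Knockout, and naming a uniformly random arm.

By Theorem 3.2, the upper bounds in the first two rows follow from Theorems 4.3, 5.2 and 5.3. For the last row, note that $V_{\rm exact}\le\max_iF_i$. Corollary 4.4 then handles concave instances, and the random arm handles all others. Theorems 6.2–6.4 give the lower bounds.

For cumulative reward on concave instances, both races have $\mathrm{Avg}\ge\mathrm{Val}/8$. The tailored algorithms in Theorems 6.2 and 6.4 also earn average reward of the same order as their stated values. So both directions carry over. ∎

## 7 Conclusion

Under diminishing returns, a guarantee that survives improvements to the arms requires no knowledge of the instance: one algorithm attains the best such guarantee everywhere, up to a constant. Also knowing the histogram of final rewards is worth a logarithmic factor, and dropping diminishing returns costs one more. With noiseless rewards, any larger gain from knowing the curves can be erased by an adversary who only improves the arms and roughly preserves that histogram.

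Our benchmarks treat the labels of the arms as uninformative. Historical data can still help by predicting *which* arm is good, and characterizing that gain for correlated instances is open. We also do not know the optimal power of $\log k$ under Gaussian noise, and our multiplicative bounds do not settle when sublinear additive regret is possible.
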